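# Counting unstable modes of black holes by the $S$-deformation method for coupled systems

Claude

*Autonomous unpublished manuscript*

## Abstract

Kimura and Tanaka conjectured that, for a stable system of coupled Schrödinger equations whose potential is positive at large distance, the condition $S=0$ at a distant point gives a regular $S$-deformation. We prove this under a mild bound on the potential near the horizon, as a special case of a counting formula: the number of poles of this $S$ equals the number of growing modes plus the number of zero modes. The formula also holds in the presence of a coupling linear in the frequency, and it can be evaluated on a finite interval. We then give a closed-form $S$-deformation for the coupled perturbations of charged squashed Kaluza-Klein black holes. It proves, for all parameters, the stability that had been checked numerically, and extends it to an infinite family of coupled modes.

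## I. Introduction

A black hole can be the end state of a physical process only if its small perturbations do not grow. On a highly symmetric background, the linearised equations often reduce to
$$
-\Phi''+V\Phi=\omega^2\Phi ,\tag{1}
$$
where a prime denotes $d/dx$, the horizon is at $x=-\infty$, and the time dependence is $e^{-i\omega t}$. The $S$-deformation method [1] excludes growing modes by exhibiting a continuous $S$ with $V+S'-S^2\ge0$. For a single equation, such an $S$ can be obtained by solving
$$
V+S'-S^2=0\tag{2}
$$
whenever the spacetime is stable [2].

Kimura and Tanaka [3] carried this over to coupled systems, where $V$ and $S$ are Hermitian matrices. They showed that Eq. (2) has a regular solution for a stable system with a compactly supported or rapidly decaying potential. Two questions remained.

First, their practical prescription is to impose $S=0$ at a large $x$. They proved that it works when $V$ is positive definite everywhere, and conjectured that positivity at large $x$ suffices for a stable system.

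Second, their main application was the coupled $J=0$, $K=\pm1$ mode of the charged squashed Kaluza-Klein black hole [4], which they treated numerically for 25 sets of parameters. An analytic proof was known only in the extremal case. Nishikawa and Kimura [5] had posed the general case as an open problem, even for zero charge.

Much is known about the underlying oscillation theory. The equivalence of non-oscillation and global solvability of a matrix Riccati equation is classical [6]. The negative eigenvalues of Eq. (1) can be counted by the nodal theorem [7] or by the Maslov index [8], which can in turn be read off from the poles of a Riccati solution [9]. These counts on the line start from a Dirichlet condition or from the decaying solutions. The condition $S=0$ is a Neumann condition, and it is imposed at the energy where the continuous spectrum begins. We will see that it gives a different count.

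In this paper we settle both questions. We also go beyond Eq. (1) by allowing a term linear in $\omega$, which appears in the higher modes of the Kaluza-Klein black hole.

Section II states the counting formula, Sec. III treats the Kaluza-Klein black hole, and Sec. IV summarises the results. Appendix A gives an estimate in the asymptotic regions, and Appendix B relates growing modes to the static energy. Appendix C proves the counting formula. Appendix D derives the master equations used in Sec. III.

## II. Counting unstable modes of a black hole

### A. The $S$-deformation method with a gyroscopic term

We study
$$
-\Phi''+V\Phi=(\omega^2+\omega G)\Phi ,\qquad -\infty<x<\infty ,\tag{3}
$$
where $V$ and $G$ are bounded, piecewise continuous, Hermitian $n\times n$ matrices. In the time domain this reads
$$
\ddot\Phi-iG\dot\Phi+H\Phi=0,\qquad H=-d^2/dx^2+V .\tag{4}
$$
For $G\neq0$, $\omega^2$ need not be real. Inequalities between matrices are meant in the sense of quadratic forms, and $H^1$, $H^2$ denote the usual Sobolev spaces.

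For a continuous, piecewise $C^1$, Hermitian $S$ and a compactly supported $\Phi$, integration by parts gives [3, 10]
$$
q[\Phi]:=\int\!dx\,\big(|\Phi'|^2+\Phi^\dagger V\Phi\big)=\int\!dx\,\big(|\Phi'+S\Phi|^2+\Phi^\dagger\tilde V\Phi\big),\qquad \tilde V=V+S'-S^2 .\tag{5}
$$
If $\tilde V\ge0$, then $q\ge0$ on $H^1$ by density. A square integrable solution of Eq. (3) obeys
$$
\omega^2\|\Phi\|^2+\omega\langle\Phi,G\Phi\rangle-q[\Phi]=0 ,\tag{6}
$$
whose roots are then real. Thus $\tilde V\ge0$ excludes growing modes for every $G$.

### B. The number of poles of $S$

We fix $x_R$ and $x_L<\min(0,x_R)$, and assume the following.

- **(A)** $V$ is positive definite for $x\ge x_R$.
- **(B)** $V\ge-1/(4x^2)$ for $x\le x_L$.
- **(C)** Either $G=0$, or $\int_{-\infty}^0dx\,(|x|\,\|V\|+\|G\|)<\infty$.

Condition (A) is the hypothesis of the conjecture. It requires neither decay nor a limit at $x\to\infty$. Conditions (B) and (C) hold when $V$ and $G$ decay exponentially, as they do at a non-extremal static horizon.

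Let $N$ be the number of growing modes with algebraic multiplicity. This is the dimension of the span of the solutions $e^{-i\omega t}\sum_{k=0}^pt^k\Phi_k(x)$ of Eq. (4) with ${\rm Im}\,\omega>0$ and $\Phi_k\in H^2$. For $G=0$ it is the number of bound states with $\omega^2<0$.

Let $N_0$ be the number of independent zero modes. These are the solutions of $\Phi''=V\Phi$ that are bounded at $x\to\infty$ and $O(|x|^{1/2})$ at $x\to-\infty$. For a potential decaying rapidly at the horizon, the last condition says that $\Phi$ tends to a constant there, as in [3].

For $a\ge x_R$, define $Y_a$ and $S_a$ by
$$
Y_a''=VY_a,\qquad Y_a(a)=1,\qquad Y_a'(a)=0,\qquad S_a=-Y_a'Y_a^{-1}.\tag{7}
$$
Then $S_a$ is the Hermitian solution of Eq. (2) with $S_a(a)=0$, continued through its singularities. These are exactly the zeros of $\det Y_a$, because $Y_a$ and $Y_a'$ have no common null vector. We call such a point a pole of multiplicity $\dim\ker Y_a$, and write $\nu(a)$ for the total number of poles.

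**Proposition 1.** *Assume (A)–(C). Then $S_a$ has no pole in $x\ge a$, and $\nu(a)$ is finite and non-increasing in $a$. It satisfies $\nu(a)\ge N+N_0$, and*
$$
\nu(a)=N+N_0\qquad\text{for all sufficiently large }a.\tag{8}
$$
*The numbers $N$ and $N_0$ do not depend on $G$.*

The proof is in Appendix C. In particular, $S=0$ at a sufficiently large $x$ gives a regular $S$-deformation **if and only if** there is neither a growing mode nor a zero mode. For $G=0$, the "if" part is the conjecture of [3].

The term $N_0$ cannot be dropped. The potential $V=e^x(e^x-1)/(1+e^x)^2$ has the nodeless zero mode $1/(1+e^x)$. It therefore has a regular $S$-deformation and no growing mode. Nevertheless, $S_a$ has a pole for every $a>0$.

### C. A test on a finite interval

An actual integration has to stop at some $b\le x_L$. If $b$ is not a pole, define
$$
\nu(b,a)=\#\{\text{poles of }S_a\text{ in }(b,a)\}+\#\Big\{\text{eigenvalues of }S_a(b)\text{ less than }\frac1{2|b|}\Big\}.\tag{9}
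$$
For $m\ge0$ and $\ell>0$ we also set
$$
\epsilon_m(\ell)=\frac{2m}{\sinh 2m\ell}\le\frac1\ell=:\epsilon_0(\ell).
$$

**Proposition 2.** *Assume (A)–(C).*

*(i) We always have $\nu(b,a)\ge\nu(a)\ge N+N_0$. Both inequalities are equalities when $a$ and $-b$ are sufficiently large.*

*(ii) Suppose that $N=N_0=0$ and that $V\ge m^2$ for $x\ge x_R$. Then $\delta=\inf q[\Phi]/|\Phi(x_R)|^2$ is positive, and $S_a$ is regular whenever $\epsilon_m(a-x_R)\le\delta$.*

By (i), stability is proved once $S_a$ is regular on $[b,a]$ and $S_a(b)\ge1/(2|b|)$. Every system with $N=N_0=0$ passes this test on a large enough interval. The inequality at $b$ replaces the matching to approximate near-horizon solutions used in [3].

Part (ii) says how far out one must start. In terms of the stability margin $\delta$, the choice $a=x_R+1/\delta$ works for every potential. If $m>0$, the required distance grows only logarithmically as $\delta\to0$.

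## III. Application: an analytic $S$-deformation for the charged squashed Kaluza-Klein black hole

### A. Master equations

The background [4] solves the five-dimensional Einstein-Maxwell equations with Lagrangian $\mathcal R-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$. In terms of the invariant forms on $S^3$, with $d\sigma^1=\sigma^2\wedge\sigma^3$ and its cyclic permutations, the metric and gauge field are
$$
g=F(-dt^2+dx^2)+r^2\big[(\sigma^1)^2+(\sigma^2)^2\big]+s^2(\sigma^3)^2,\qquad \mathcal A=\frac{\sqrt{3\rho_+\rho_-}}{2\rho}\,dt ,
$$
$$
F=\frac{(\rho-\rho_+)(\rho-\rho_-)}{\rho^2},\qquad r^2=\rho(\rho+\rho_0),\qquad s^2=\frac{R^2\rho}{\rho+\rho_0},\qquad \frac{d\rho}{dx}=\frac{\rho F}{r}.
$$
Here $R=\sqrt{(\rho_0+\rho_+)(\rho_0+\rho_-)}$, and the parameters range over
$$
\rho_+\ge\rho_-\ge0,\qquad\rho_+>0,\qquad\rho_0+\rho_->0 .\tag{10}
$$

Perturbations are labelled by an $SU(2)$ spin $J=0,\frac12,1,\dots$ and a $U(1)$ charge $K$ [5, 11]. We treat $K=J+1$ for every $J$. The modes $K=-(J+1)$ are their complex conjugates. Define
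$$
\mu=\frac{Kr}{s}-\frac sr,\qquad\beta=\sqrt{2J},\qquad\kappa=\sqrt{\mu^2+\beta^2},\qquad w=r^2s,\qquad E=\frac{\sqrt{3\rho_+\rho_-}}{\rho\, r},
$$
$$
p_1=\frac1{w\kappa^2},\qquad p_2=s,\qquad p_3=\frac{w\mu^2}{\kappa^2}.\tag{11}
$$
Outside the horizon $r/s=(\rho+\rho_0)/R>1$, so $\mu>J\ge0$.

Appendix D shows that these modes obey Eq. (3) with $n=3$ and $V=S^2-S'+\tilde V$, where
$$
S=-\frac12\,{\rm diag}\Big(\frac{p_1'}{p_1},\frac{p_2'}{p_2},\frac{p_3'}{p_3}\Big),\tag{12}
$$
$$
\Phi^\dagger\tilde V\Phi=F\left[\Big|\frac\kappa r\Phi_1-E\Phi_2\Big|^2+\frac{K^2}{s^2}|\Phi_2|^2+\frac{K\kappa^2}{\mu rs}|\Phi_3|^2\right].\tag{13}
$$
The only non-zero entries of $G$ are
$$
G_{13}=-G_{31}=-2i\beta\mu'/\kappa^2 .\tag{14}
$$

For $J=0$ the component $\Phi_3$ is absent and $G=0$. In that case $\Phi_1$ and $\Phi_2$ are, at fixed $\omega$, constant multiples of the variables $\phi_{1G}$ and $\phi_{1E}$ of [5]. We thus recover the system integrated in [3]. As a check, our $V_{22}$ reproduces Eq. (54) of [5], and our $V_{12}^2$ is the product of Eqs. (52) and (53) there.

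For $J>0$, a check is provided by the round case $s=r$, in which the sphere has radius $2r$. Then $G=0$ and $\Phi_3$ decouples. We find $4\kappa^2=(l-1)(l+3)$ and $4K^2=(l+1)^2$ with $l=2J+1$, and $4K\kappa^2/\mu=l(l+2)$ with $l=2J+2$. These are the vector and tensor angular terms of spherical black holes in five dimensions [1].

### B. Stability

**Proposition 3.** *For all parameters (10) and all $J$, the perturbations with $K=\pm(J+1)$ have no growing mode and no zero mode. Every solution of Eq. (4) with data in $H^1\times L^2$ is bounded on each compact $x$-interval, uniformly in time. The solution of Eq. (2) that vanishes at a sufficiently large $\rho$ is regular everywhere.*

*Proof.* We first examine the two ends. At $\rho\to\infty$, the matrices $S$, $S'$ and $G$ tend to zero and $\tilde V\to K^2/R^2$. This gives (A).

Near the horizon we use $S^2-S'={\rm diag}\big((\sqrt{p_i})''/\sqrt{p_i}\big)$. If $\rho_+>\rho_-$, each $p_i$ is a smooth positive function of $\rho$ at $\rho_+$, so $V$, $G$ and $S$ decay exponentially in $x$.

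If $\rho_+=\rho_-$, then $d\rho/dx$ has a double zero and $\rho-\rho_+=O(1/|x|)$. Each $\sqrt{p_i}$ is again smooth and positive, except that $\sqrt{p_1}$ has a simple pole when $J=0$. In either case $S^2-S'=O(|x|^{-3})$. Since $\tilde V\ge0$, (B) holds for all parameters. The matrices $V$, $G$ and $S$ are bounded.

The matrix (12) is smooth outside the horizon, and the form (13) is positive definite there. Equation (6) then excludes growing modes, and the remark at the end of Appendix C excludes zero modes. The energy
$$
\int dx\,\big(|\dot\Phi|^2+|\Phi'+S\Phi|^2+\Phi^\dagger\tilde V\Phi\big)
$$
is conserved because $G$ is Hermitian. It controls the $H^1$ norm of $\Phi$, and hence its maximum, on compact intervals. The last claim involves only $V$, and follows from Proposition 1 applied with $G=0$. $\square$

The modes $J=0$, $K=0$ and $K=\pm(J+2)$ were shown to be stable in [5]. Proposition 3 therefore completes the analytic proof of mode stability for all $SU(2)$-invariant perturbations, and for all perturbations with $|K|>J$.

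## IV. Summary and Discussion

We have shown that the solution of the Riccati equation with $S=0$ at a distant point has exactly $N+N_0$ poles. This proves the conjecture of [3] for potentials obeying (B). It also explains a failure of the prescription: the poles that persist as the starting point moves outward count the growing modes and the zero modes.

The count is unchanged by the gyroscopic term $\omega G$. In a closed system such a term can stabilise a direction of negative energy. Here it cannot, because no mode of real frequency is square integrable at the horizon. This is a black hole version of the Kelvin-Tait-Chetaev phenomenon [12], and it is related to the instability criteria based on canonical energy [13].

For the squashed Kaluza-Klein black hole, a diagonal $S$ suffices although the system is coupled. It is found by deriving the master equations from the action, in which the energy is a sum of squares. The same mechanism underlies the stability of vector perturbations of spherical black holes [1]. We have not treated the modes with $J>0$ and $|K|\le J$. They contain scalar harmonics, and their stability remains open.

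## Appendix A: Estimate in the asymptotic regions

Let $W(y)\ge m^2\ge0$ be Hermitian, locally bounded and piecewise continuous on $y\ge0$. In this appendix a prime denotes $d/dy$. Put $t_\ell[u]=\int_0^\ell dy\,(|u'|^2+u^\dagger Wu)$.

**Lemma 1.** *The minimum of $t_\ell[u]$ subject to $u(0)=v$ is $v^\dagger T_\ell v$, where $T_\ell$ is Hermitian and non-decreasing in $\ell$, with $T_0=0$. Moreover:*

*(i) The limit $T_\infty$ exists, and $0\le T_\infty-T_\ell\le\epsilon_m(\ell)$.*

*(ii) The infimum of $t_\infty[u]$ over compactly supported $u$ with $u(0)=v$ is $v^\dagger T_\infty v$.*

*(iii) A solution of $u''=Wu$ is bounded if and only if $u'(0)=-T_\infty u(0)$.*

*(iv) If $W$ is positive definite everywhere, so is $T_\infty-T_\ell$.*

*Proof.* For every solution of $u''=Wu$, the function $|u|^2$ is convex, since $(|u|^2)''=2|u'|^2+2u^\dagger Wu$. A non-zero solution with $u'(\ell)=0$ therefore has $|u|$ positive and non-increasing on $[0,\ell]$. Hence each $v$ determines a unique solution $u_\ell$ with $u_\ell(0)=v$ and $u_\ell'(\ell)=0$. It is a stationary point of the non-negative form $t_\ell$, and so it is the minimiser. Writing $u_\ell'(0)=-T_\ell v$, we get $t_\ell[u_\ell]=v^\dagger T_\ell v$. Monotonicity follows from $W\ge0$.

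For $v\ne0$, the Cauchy-Schwarz inequality gives $|u_\ell|''\ge m^2|u_\ell|$. Let $c(y)=\cosh m(\ell-y)$. The function $|u_\ell|'c-|u_\ell|c'$ is non-decreasing and vanishes at $\ell$, so it is non-positive. Thus $|u_\ell|\le|v|\,c(y)/c(0)$.

Take $\eta=\tanh m(\ell-y)/\tanh m\ell$, or $\eta=1-y/\ell$ if $m=0$, and extend $\eta u_\ell$ by zero. Integration by parts gives
$$
t_\infty[\eta u_\ell]=v^\dagger T_\ell v+\int_0^\ell dy\,\eta'^2|u_\ell|^2\le v^\dagger T_\ell v+\epsilon_m(\ell)|v|^2 .\tag{A1}
$$
On the other hand, every compactly supported $u$ with $u(0)=v$ has $t_\infty[u]\ge v^\dagger T_{\ell'}v$ for all $\ell'$. These two bounds prove (i) and (ii).

As $\ell\to\infty$, $u_\ell$ converges locally uniformly to the solution with initial data $(v,-T_\infty v)$, which is therefore bounded by $|v|$. The difference of two bounded solutions with the same $v$ has a squared norm that is convex, bounded and zero at $y=0$. It must vanish, which proves (iii).

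For (iv), take $\ell'>\ell$ and $v\ne0$. Since $u_{\ell'}$ has no zero on $[0,\ell']$, we have $t_{\ell'}[u_{\ell'}]>t_\ell[u_{\ell'}]\ge v^\dagger T_\ell v$. $\square$

The bound (i) is optimal. If $W=m^2$ on $[0,\ell]$ and $W$ is a very large constant beyond, then $T_\infty-T_\ell$ approaches $m\coth m\ell-m\tanh m\ell=\epsilon_m(\ell)$.

## Appendix B: Growing modes and the static energy

The index of a quadratic form is the largest dimension of a subspace on which it is negative definite. We use the following theorem of Pontryagin [14].

> Let $\mathcal J$ be a self-adjoint involution on a Hilbert space whose $-1$ eigenspace has finite dimension $k$, and let $\mathcal{JT}$ be self-adjoint. Then $\mathcal T$ has a $k$-dimensional invariant subspace on which all its eigenvalues have non-negative imaginary part.

Its use for Klein-Gordon type equations is well established [15]. The additional ingredient here is the absence of real eigenvalues.

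**Lemma 2.** *Assume (C), and suppose that $q$ has finite index $k$ on compactly supported functions. Then $N=k$.*

*Proof.* Compactly supported functions are dense in $H^1$, so the negative spectral subspace of $H$ has dimension $k$. This settles the case $G=0$. We now assume the integrability condition in (C).

We first show that Eq. (3) has no non-zero solution in $H^2$ for real $\omega$. Such a solution has $\Phi,\Phi'\to0$ at $x\to-\infty$.

- If $\omega\ne0$, then $f=|\Phi'|^2+\omega^2|\Phi|^2$ obeys $|f'|\le\|V-\omega G\|f/|\omega|$. The coefficient is integrable at $-\infty$, so Gronwall's inequality gives $f=0$.
- If $\omega=0$, then $\Phi(x)=\int_{-\infty}^xdy\,(x-y)V\Phi$. Choose $b<0$ with $\int_{-\infty}^bdy\,|y|\|V\|<1$. Taking the supremum over $x\le b$ gives $\Phi=0$.

Put $A=|H|^{1/2}$ and $j={\rm sgn}\,H$. The latter is an involution because $\ker H=0$. On $L^2\oplus L^2$ define
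$$
\mathcal T=\begin{pmatrix}0&A\\ jA&-G\end{pmatrix},\qquad\mathcal J=\begin{pmatrix}j&0\\0&1\end{pmatrix}.
$$
Since $G$ is bounded, $\mathcal{JT}$ is self-adjoint on $H^1\oplus H^1$.

With $\Psi=(A\Phi,i\dot\Phi)$, Eq. (4) becomes $i\dot\Psi=\mathcal T\Psi$. For $\omega\ne0$, this is a bijection between the solutions of the two equations that have the form $e^{-i\omega t}$ times a polynomial in $t$. Indeed, $\partial_t$ is invertible on such functions, so the second component of $\Psi$ determines $\Phi$. The first row then shows that the first component is $A\Phi$, so the coefficients of $\Phi$ lie in $H^2$.

Hence $N$ is the total algebraic multiplicity of the eigenvalues of $\mathcal T$ with ${\rm Im}\,\omega>0$, and $\mathcal T$ has no non-zero real eigenvalue. Also $\ker\mathcal T=0$, because $\ker A=0$. Pontryagin's theorem now gives $N\ge k$.

Generalised eigenvectors with eigenvalues $\omega_1\ne\bar\omega_2$ are $\mathcal J$-orthogonal. The form $\langle\Psi,\mathcal J\Psi\rangle$ therefore vanishes on the span of those with ${\rm Im}\,\omega>0$. This span projects injectively to the $-1$ eigenspace of $\mathcal J$, so $N\le k$. $\square$

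## Appendix C: Proof of the counting formula

For $-\infty\le b\le x_L$ and $x_R\le a\le\infty$, let $I(b,a)$ be the index of
$$
q_{b,a}[\Phi]=\int_b^adx\,\big(|\Phi'|^2+\Phi^\dagger V\Phi\big)-\frac{|\Phi(b)|^2}{2|b|}.
$$
The function $\Phi\in H^1$ is free at a finite end and vanishes near an infinite end. The last term is omitted if $b=-\infty$.

**Lemma 3.** *For finite $a$, $I(-\infty,a)=\nu(a)$. If $b$ is finite and is not a pole, $I(b,a)=\nu(b,a)$.*

*Proof.* By (A), $|Y_av|^2$ is convex for $x\ge a$, and its derivative vanishes at $a$. Thus there is no pole in $x\ge a$.

The Morse index theorem for a free end point [16] states that the index of $q_{b,a}$ on functions with $\Phi(b)=0$ is $\sum_{b<x<a}\dim\ker Y_a(x)$. Letting $b\to-\infty$ proves the first claim.

For the second, write $\Phi=\Phi_D+Y_aY_a(b)^{-1}v$ with $v=\Phi(b)$, so that $\Phi_D(b)=0$. Integration by parts and $Y_a'(a)=0$ give
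$$
q_{b,a}[\Phi]=q_{b,a}[\Phi_D]+v^\dagger\Big(S_a(b)-\frac1{2|b|}\Big)v .
$$
The indices of the two terms add. $\square$

Next we minimise over the two asymptotic regions. On the right, Lemma 1 with $W(y)=V(x_R+y)$ defines matrices $T^R_\ell$. On the left, set
$$
x=x_Le^y,\qquad \Phi=|x|^{1/2}u(y),\qquad W=\tfrac14+x^2V .
$$
Then $W\ge0$ by (B). With $\ell=\ln(b/x_L)$, substitution gives
$$
\int_b^{x_L}dx\,\big(|\Phi'|^2+\Phi^\dagger V\Phi\big)-\frac{|\Phi(b)|^2}{2|b|}=t_\ell[u]-\frac{|\Phi(x_L)|^2}{2|x_L|},
$$
and $\Phi''=V\Phi$ becomes $d^2u/dy^2=Wu$. Lemma 1 defines matrices $T^L_\ell$ on this side. On $H^1[x_L,x_R]$ put
$$
Q_{b,a}[\Phi]=\int_{x_L}^{x_R}dx\,\big(|\Phi'|^2+\Phi^\dagger V\Phi\big)+\Phi^\dagger T^R_{a-x_R}\Phi\Big|_{x_R}+\frac{1}{|x_L|}\Phi^\dagger\Big(T^L_{\ln(b/x_L)}-\frac12\Big)\Phi\Big|_{x_L},
$$
and write $Q=Q_{-\infty,\infty}$. These are the forms of regular Sturm-Liouville problems, so they have discrete spectrum and finite index.

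**Lemma 4.** *The index of $Q_{b,a}$ is $I(b,a)$. The form $Q$ has index $N$, and its kernel has dimension $N_0$.*

*Proof.* By Lemma 1, $q_{b,a}[\Phi]$ is at least the value of $Q_{b,a}$ on the restriction of $\Phi$. A negative subspace for $q_{b,a}$ therefore restricts injectively to one for $Q_{b,a}$.

Conversely, extend a function on $[x_L,x_R]$ by the minimiser $u_\ell$ towards a finite end, and by $\eta u_\ell$ with large $\ell$ towards an infinite end. This extension is linear. By (A1), it changes the value of the form by an arbitrarily small multiple of $|\Phi(x_L)|^2+|\Phi(x_R)|^2$. Finite-dimensional negative subspaces thus remain negative, and the indices agree. Lemma 2 then gives $I(-\infty,\infty)=N$.

The kernel of $Q$ consists of the solutions of $\Phi''=V\Phi$ that satisfy the natural boundary conditions. These are $\Phi'=-T^R_\infty\Phi$ at $x_R$ and $du/dy=-T^L_\infty u$ at $x_L$. By Lemma 1(iii), they select exactly the zero modes. $\square$

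*Proof of Propositions 1 and 2.* The form $Q_{b,a}$ is non-decreasing in $a$ and in $-b$. By Lemmas 3 and 4, $\nu(a)$ is finite and non-increasing, and $\nu(b,a)\ge\nu(a)$. Since $Q$ does not involve $G$, neither do $N$ and $N_0$.

*Lower bound.* Let $\mathcal X$ be the span of the eigenfunctions of $Q$ with non-positive eigenvalue. It has dimension $N+N_0$. For $\Phi\in\mathcal X$ and finite $a$,
$$
Q_{-\infty,a}[\Phi]=Q[\Phi]-\Phi^\dagger\big(T^R_\infty-T^R_{a-x_R}\big)\Phi\Big|_{x_R}\le0 .
$$
By Lemma 1(iv), equality requires both $\Phi\in\ker Q$ and $\Phi(x_R)=0$. The boundary condition then gives $\Phi'(x_R)=0$, so $\Phi=0$. Thus $Q_{-\infty,a}$ is negative definite on $\mathcal X$, and $\nu(a)\ge N+N_0$.

*Upper bound.* On the $L^2$-orthogonal complement of $\mathcal X$, the lowest eigenvalue of $Q$ is positive. Hence $Q$ controls the $H^1$ norm there, and
$$
Q[\Phi]\ge\delta_1\big(|\Phi(x_L)|^2+|\Phi(x_R)|^2\big)
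$$
for some $\delta_1>0$. Lemma 1(i) gives
$$
Q_{b,a}[\Phi]\ge Q[\Phi]-\epsilon_m(a-x_R)\,|\Phi(x_R)|^2-\frac{|\Phi(x_L)|^2}{|x_L|\ln(b/x_L)},\tag{C1}
$$
where we may always take $m=0$. For large $a$ and $-b$, including $b=-\infty$, both coefficients are at most $\delta_1$. Then $Q_{b,a}\ge0$ on a subspace of codimension $N+N_0$, so $I(b,a)\le N+N_0$. This proves Proposition 1 and Proposition 2(i).

*The starting point.* By Lemma 1(ii), $Q[\Phi]$ is the infimum of $q$ over compactly supported extensions of $\Phi$. Thus $\delta=\inf Q[\Phi]/|\Phi(x_R)|^2$. If $N=N_0=0$, then $\mathcal X=0$ and $\delta\ge\delta_1>0$. When $\epsilon_m(a-x_R)\le\delta$, Eq. (C1) with $b=-\infty$ gives $Q_{-\infty,a}\ge0$, so $\nu(a)=0$. $\square$

*Remark.* Suppose that (A) and (B) hold and that some regular $S$ makes $\tilde V$ positive definite everywhere. Taking the infimum over extensions in Eq. (5) gives $Q[\Phi]\ge\int_{x_L}^{x_R}dx\,\Phi^\dagger\tilde V\Phi>0$ for $\Phi\ne0$. Hence $N_0=0$.

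## Appendix D: Master equations for the modes $K=J+1$

### 1. Harmonics and gauge

Let $e_1,e_2,e_3$ be dual to $\sigma^1,\sigma^2,\sigma^3$. Put $e_\pm=e_1\pm ie_2$ and $\sigma^\pm=(\sigma^1\mp i\sigma^2)/2$, so that
$$
[e_3,e_\pm]=\pm ie_\pm,\qquad[e_+,e_-]=2ie_3 .
$$
We write $\gamma$ for the background metric on $S^3$ and $\langle\cdot\rangle$ for the average over $S^3$. The indices $A,B$ run over $t,x$.

Let $D$ be a Wigner function of spin $J$ with $e_3D=-iJD$ and $e_-D=0$, normalised by $\langle|D|^2\rangle=1/2$. The commutators give $\langle|e_+D|^2\rangle=J$. The sector $K=J+1$ consists of $h_{A+}$, $h_{+3}$ and $\delta\mathcal A_+$, each proportional to $D$, together with $h_{++}\propto e_+D$ if $J>0$ [5, 11].

The only gauge vector in this sector is a multiple of $X=De_-$. It satisfies ${\rm div}\,X=0$, $\langle|X|^2\rangle=r^2$ and $[X,e_3]=iKX$. The commutators also give
$$
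\mathcal L_X\gamma=\beta r^2\tau-2i\mu rsD\,(\sigma^+\!\otimes\sigma^3+\sigma^3\!\otimes\sigma^+),\qquad\tau=\frac4\beta(e_+D)\,\sigma^+\!\otimes\sigma^+ .\tag{D1}
$$
For $J=0$, $\tau$ is omitted. The two terms are orthogonal, and their mean squared norms are $2\beta^2$ and $2\mu^2$.

Since $\mu>0$, the gauge $h_{+3}=0$ is reached algebraically and uniquely. For the same reason, the Bianchi identity expresses the $h_{+3}$ equation in terms of the others. We may therefore fix this gauge in the action.

We parametrise the perturbed fields as
$$
F(-dt^2+dx^2)+\tilde\gamma_{ij}\,\Theta^i\Theta^j,\qquad\mathcal A+\alpha_i\Theta^i,\qquad\Theta^i=dy^i+\mathcal B^i_A\,dx^A ,
$$
where $y^i$ are coordinates on $S^3$ and
$$
\tilde\gamma=r^2(e^U)_{kl}\,\sigma^k\sigma^l+s^2(\sigma^3)^2,\qquad k,l=1,2 .
$$
The matrix $U$ is symmetric and traceless. In terms of complex functions $B_A$, $h$ and $\chi$ of $(t,x)$, we set
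$$
\mathcal B_A=\sqrt2\,{\rm Re}(B_AX),\qquad U_{kl}\,\sigma^k\!\otimes\sigma^l=\sqrt2\,{\rm Re}(h\tau),\qquad\alpha=\sqrt2\,{\rm Re}(\chi D\sigma^+).
$$
The background solves the field equations, so the quadratic action does not depend on how the fields are parametrised beyond first order.

### 2. The quadratic action

The projection to the $(t,x)$ plane is a metric submersion. O'Neill's formula [17] gives
$$
\mathcal R=\mathcal R[\tilde\gamma]-\frac14\tilde\gamma(C_{AB},C^{AB})-\frac14{\rm tr}(\Pi_A\Pi^A)+\cdots,\tag{D2}
$$
where
$$
C_{AB}=\partial_A\mathcal B_B-\partial_B\mathcal B_A-[\mathcal B_A,\mathcal B_B],\qquad\Pi_A=\tilde\gamma^{-1}(\partial_A-\mathcal L_{\mathcal B_A})\tilde\gamma .
$$
The omitted terms depend only on the base metric and on ${\rm tr}\,\Pi_A$. These terms and the volume element are unperturbed, because ${\rm tr}\,U=0$ and ${\rm div}\,\mathcal B_A=0$. We now compute the averaged second-order part of each remaining term. We write $Z=\dot B_x-B_t'$.

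*The $C^2$ term.* Since $\langle|X|^2\rangle=r^2$, this term gives $r^2|Z|^2/(2F^2)$.

*The $\Pi^2$ term.* Write $\Pi_A=2\,\partial_A\,{\rm diag}(\ln r,\ln r,\ln s)+\Xi_A$. We have ${\rm tr}\,\Xi_A=0$ and $(\Xi_A)^3{}_3=2\sigma^3([\mathcal B_A,e_3])=0$ exactly. The cross term therefore vanishes, and only the first-order part of $\Xi_A$ is needed. By (D1), the result is
$$
\frac1{2F}\Big(|\dot h-\beta B_t|^2-|h'-\beta B_x|^2+\mu^2|B_t|^2-\mu^2|B_x|^2\Big).
$$

*The curvature of $\tilde\gamma$.* For an orthonormal coframe $\theta^a$ on a closed three-manifold, the coframe form of the Einstein-Hilbert action is
$$
\int\mathcal R=\int\Big[\frac12({\rm tr}\,\mathsf n)^2-{\rm tr}(\mathsf n^2)\Big],\qquad\mathsf n^{ab}=*(\theta^a\wedge d\theta^b).
$$
Take $\theta^k=r(e^{U/2})_{kl}\sigma^l$ and $\theta^3=s\sigma^3$. Let $\varepsilon$ be the antisymmetric matrix with $\varepsilon_{12}=1$. Write $s^{-1}\mathcal L_{e_3}\theta^k=(\Sigma+\lambda\varepsilon)_{kl}\theta^l$, with $\Sigma$ symmetric and traceless. Then
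$$
\mathsf n^{kl}=-(\varepsilon\Sigma)_{kl}-\lambda\delta_{kl},\qquad\mathsf n^{k3}=0,\qquad\mathsf n^{33}=s/r^2 .
$$
The entries $\mathsf n^{3k}$ drop out, and the integrand is $-{\rm tr}\,\Sigma^2-2\lambda s/r^2-s^2/(2r^4)$.

We have $\varepsilon U=-U\varepsilon$, and in our sector $e_3U=(2-K)U\varepsilon$. Therefore
$$
s(\Sigma+\lambda\varepsilon)=(e_3e^{U/2})e^{-U/2}-e^U\varepsilon=-\varepsilon-\frac K2U\varepsilon-\frac K8({\rm tr}\,U^2)\,\varepsilon+O(U^3).
$$
Using $\langle{\rm tr}\,U^2\rangle=2|h|^2$, the second-order part of $\langle\mathcal R[\tilde\gamma]\rangle$ is
$$
-\frac12\Big(\frac{K^2}{s^2}-\frac K{r^2}\Big)|h|^2=-\frac{K\mu}{2rs}|h|^2 .
$$

*The Maxwell term.* In the coframe $(dx^A,\Theta^i)$, we have $\mathcal F_{tx}=FE/2+\alpha(C_{tx})$ exactly. To first order, $\mathcal F_{Ai}=\partial_A\alpha_i$ and $\mathcal F_{ij}=(d\alpha)_{ij}$. Since $d(D\sigma^+)=-iKD\,\sigma^3\wedge\sigma^+$, the term $-\mathcal F_{\mu\nu}\mathcal F^{\mu\nu}$ gives
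$$
\frac EF\,{\rm Re}(\bar\chi Z)+\frac{|\dot\chi|^2-|\chi'|^2}{2Fr^2}-\frac{K^2|\chi|^2}{2r^2s^2}.
$$

We add the four contributions and multiply by the volume factor $Fw$. Up to a constant factor, the Lagrangian is
$$
\begin{aligned}
L=\frac w2\Big[&\frac{r^2}F|Z|^2+2E\,{\rm Re}(\bar\chi Z)+\mu^2\big(|B_t|^2-|B_x|^2\big)+|\dot h-\beta B_t|^2-|h'-\beta B_x|^2\\
&-\frac{FK\mu}{rs}|h|^2+\frac1{r^2}\Big(|\dot\chi|^2-|\chi'|^2-\frac{FK^2}{s^2}|\chi|^2\Big)\Big].
\end{aligned}\tag{D3}
$$

### 3. Reduction to the form (3)

Define $P=w(r^2Z/F+E\chi)$, so that $Z=F(P-wE\chi)/(wr^2)$. Varying $B_t$ and $B_x$ gives
$$
B_t=-p_1P'+\frac\beta{\kappa^2}\dot h,\qquad B_x=-p_1\dot P+\frac\beta{\kappa^2}h' .\tag{D4}
$$
Thus $(P,\chi,h)$ determine the whole perturbation. We insert (D4) into $Z=\dot B_x-B_t'$ and into the equations for $\chi$ and $h$. With $\zeta=(\beta/\kappa^2)'$, we obtain
$$
\begin{aligned}
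&p_1\ddot P-(p_1P')'+Z+\zeta\dot h=0,\\
&p_2\ddot\chi-(p_2\chi')'+\frac{p_2FK^2}{s^2}\chi-wEZ=0,\\
&p_3\ddot h-(p_3h')'+\frac{wFK\mu}{rs}h-\zeta\dot P=0 .
\end{aligned}\tag{D5}
$$

Set $\Phi=(\sqrt{p_1}P,\sqrt{p_2}\chi,\sqrt{p_3}h)$ and divide the $i$-th equation by $\sqrt{p_i}$.

- The terms with $x$-derivatives become $-\Phi''+(S^2-S')\Phi$, with $S$ given by (12).
- Since $Z=F(\kappa\Phi_1/r-E\Phi_2)/(\sqrt w\,r)$, the terms without derivatives become $\tilde V\Phi$, with $\tilde V$ given by (13).
- Since $\zeta/\sqrt{p_1p_3}=-2\beta\mu'/\kappa^2$, the terms containing $\zeta$ become $-iG\dot\Phi$, with $G$ given by (14).

This is Eq. (4).

The variables $P$, $\chi$ and $h$ are gauge-invariant scalars on the $(t,x)$ plane. For a growing mode that is regular on the future horizon, they contain the factor $e^{-i\omega(t+x)}$ and so decay exponentially as $x\to-\infty$. Together with decay at infinity, this gives the square integrability used in the text and in [3, 5].
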